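\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\nn}{\nonumber}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\hw}{\hat w}
\newcommand{\tw}{\tilde w}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
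\newtheorem{prop}[thm]{Proposition}
\newenvironment{prf}{\noindent{\it Proof} \ }{\hfill$\Box$\medskip}

\begin{document}

\title{On the Decomposition of the Genus Two Free Energy\\ of a Semisimple Frobenius Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubrovin, Liu and Zhang wrote the genus two free energy of a semisimple Frobenius manifold as a combination of sixteen graph functions plus an explicit remainder, the genus two $G$-function. We give a proof that can be checked by hand and that covers every coefficient of the remainder. The graphs are collected into one total derivative, one trace and one scalar product, and the free energy is taken from Givental's formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathcal M$ be a calibrated semisimple Frobenius manifold of dimension $n$, and let $\F_0,\F_1,\dots$ be its free energies \cite{DZ}. In positive genus they depend on the times ${\bf t}=(t^{\al,i})$ through the genus zero solution $v({\bf t})$ and its derivatives in $x=t^{1,0}$, and they are found from the loop equation. The genus two solution is formula (3.10.114) of \cite{DZ}. Dubrovin, Liu and Zhang \cite{DLZ} discovered that a large part of it can be expressed in flat coordinates.

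To state their result, put $\p_\al=\p/\p t^{\al,0}$, and let $\grad$ and $\Hess$ refer to these derivatives. A prime denotes $\p_x$; on tensors it acts on the flat components. Let
\begin{gather*}
C_{\al\beta\gamma}=\p_\al\p_\beta\p_\gamma\F_0,\qquad
K_{\al\beta\gamma\delta}=\p_\delta C_{\al\beta\gamma},\qquad M_{\al\beta}=C_{1\al\beta},\\
B_0=M^{-1},\qquad B_1=B_0M'B_0,\qquad B_2=B_0M''B_0,\qquad B_3=B_0M'B_0M'B_0 .
\end{gather*}
We use two kinds of contraction, the figure eight and the theta graph:
\[
K(B,\bar B)=K_{\al\beta\gamma\delta}B^{\al\beta}\bar B^{\gamma\delta},\qquad
\Theta(X,\bar X;B,\bar B)=X_{\al\beta\gamma}\bar X_{\lambda\mu\nu}B^{\al\lambda}\bar B^{\beta\mu}B_0^{\gamma\nu}.
\]
Written as contractions, the sixteen graph functions of \cite{DLZ} are
\begin{align*}
Q_1&=K''(B_0,B_0),& Q_2&=\Theta(C'',C';B_0,B_0),& Q_3&=K'(B_0,B_1),\\
Q_4&=\Theta(C',C';B_0,B_1),& Q_5&=K(B_0,B_2),& Q_6&=\Theta(C''',C;B_0,B_0),\\
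Q_7&=K(B_1,B_1),& Q_8&=\Theta(C',C;B_0,B_2),& Q_9&=K(B_0,B_3),\\
Q_{10}&=\Theta(C'',C;B_0,B_1),& Q_{11}&=\Theta(C',C;B_0,B_3),& Q_{12}&=\Theta(C',C;B_1,B_1),\\
Q_{13}&=\tr(B_1\Hess\F_1),& Q_{14}&=\tr(B_0\Hess\F_1'),& Q_{15}&=C'_{\al\beta\gamma}B_0^{\al\beta}B_0^{\gamma\delta}\p_\delta\F_1',\\
Q_{16}&=\p_\al\F_1'\,B_0^{\al\beta}\,\p_\beta\F_1 .
\end{align*}

\begin{thm}[\cite{DLZ}, Theorem 1.1]\label{main}
For every semisimple Frobenius manifold,
\[
\F_2=\frac{\Q}{5760}+G^{(2)}(u,u_x,u_{xx}),
\]
where $G^{(2)}$ is the function of the canonical coordinates $u$ given in Appendix \ref{app}, and
\begin{align*}
\Q={}&-6Q_2+Q_3+5Q_4+2Q_5+3Q_7-2Q_8-3Q_9+3Q_{10}+3Q_{11}-6Q_{12}\\
&-96Q_{13}+120Q_{14}-168Q_{15}+4032Q_{16}.
\end{align*}
\end{thm}

The proof in \cite{DLZ} expands the graphs one at a time, using a recursion for the correlators in canonical coordinates. It then subtracts the result from (3.10.114), a formula that fills several pages. That computation is not displayed. The papers \cite{FLZZ,LW1,LW2} start from the decomposition and study when $G^{(2)}$ vanishes. We know of no other proof.

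Our proof rests on two reductions. First, the genus zero four-point function $K$ with one loop differs from a theta contraction by $MY$, where $Y$ is a tensor on $\mathcal M$ that is linear in the rotation coefficients. This turns $\Q$ into three terms (Proposition \ref{red}), and no correlator beyond $K$ and $\Hess\F_1$ has to be computed. Second, the translations in Givental's formula for $\F_2$ satisfy a first order linear equation (Lemma \ref{transl}). In terms of them $\F_2$ takes two lines and contains no denominators $u_k-u_l$. What remains is to add polynomials, and all the summands are shown below.

We use no lemma of \cite{DLZ}. Our inputs are the basic genus zero and genus one formulae \cite{D,DZ1}, Givental's formula \cite{G1,G2}, and the fact that it solves the loop equation. In particular, (3.10.114) enters only through the theorem of \cite{DZ} that it is the genus two solution.

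Several ingredients have earlier sources. The components of $K$ and $\Hess\F_1$ in the frame of idempotents are known from the work of X.~Liu and Liu--Wang \cite{L1,L2,LW1}, who also absorb the denominators $u_k-u_l$ into auxiliary matrices; we derive what we need again. The trace of the identity in Lemma \ref{Y} is the formula for $O_1-O_2$ in \cite{DLZ}. Splitting a diagonal factor off the $R$-matrix is the device used for Hodge classes in \cite{G1}. Shadrin and Wang \cite{SW} applied Givental's theory to the structure of the free energies in jet variables.

In Section \ref{s1} we fix notation. Sections \ref{s2}--\ref{s5} compute $5760\F_2-\Q$, and Section \ref{s6} identifies the answer with the formula of \cite{DLZ}. Section \ref{ex} contains two examples.

\section{General Results}

\subsection{The $R$-matrix and some notation}\label{s1}

Let $u_k$, $h_k$ and $\gamma_{kl}$ be the canonical coordinates, the Lam\'e coefficients and the rotation coefficients, with $\gamma_{kk}=0$. Put $u_{kl}=u_k-u_l$ and $H_k=\frac12\sum_lu_{kl}\gamma_{kl}^2$. Latin indices of tensors refer to the orthonormal frame $\psi_k=h_k^{-1}\p/\p u_k$. The unit is ${\bf1}=\sum h_k\psi_k$, and \cite{D}
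\begin{equation}\label{dpsi}
d\psi_k=\sum_l\gamma_{kl}(du_l-du_k)\psi_l .
\end{equation}

By \cite[Proposition 6.7]{G2} there are unique series $\Phi_k(z)=\psi_k+O(z)$ with
\[
z\,d\Phi_k=dv\cdot\Phi_k-du_k\,\Phi_k,\qquad \la\Phi_k(z),\Phi_l(-z)\ra=\delta_{kl},
\]
such that the coefficient of $z^i$ in $\la\Phi_k,\psi_l\ra$ is homogeneous of degree $-i$ in $u$. Write $\Phi_k=e^{\rho_kz}\sum_lR_{kl}(z)\psi_l$, choosing $\rho_k$ so that the linear term of $R$ has zero diagonal. The differential equation becomes
\begin{equation}\label{dR}
dR_{kl}=z^{-1}R_{kl}(du_l-du_k)+\sum_jR_{kj}\gamma_{jl}(du_j-du_l)-zR_{kl}\,d\rho_k .
\end{equation}
Its constant term shows that $R=1+\gamma z+\theta z^2+\nu z^3+\cdots$ for some matrices $\theta$ and $\nu$. Its linear term, together with homogeneity, gives
\begin{equation}\label{drho}
d\rho_k=\sum_l\gamma_{kl}^2(du_l-du_k),\qquad \rho_k=2H_k,\qquad
\frac{\p\gamma_{kl}}{\p u_k}=-\theta_{kl}\quad(k\ne l).
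\end{equation}
Orthogonality says that $\theta+\theta^T=\gamma^2$ and that $\mu:=\theta\gamma-\nu$ is symmetric.

For a matrix $X$ and a family of functions $F=(F_k)$ put $(\Gamma_XF)_k=\sum_lX_{kl}F_lh_l/h_k$. Here and below the subscript $X=\gamma$ is omitted. Families are multiplied componentwise. We set
\begin{gather*}
w=u',\qquad \xi=w'/w,\qquad \eta=h'/h,\qquad \ell=\xi-\eta,\qquad \ve=w/h,\\
p=\Gamma1,\qquad q=\Gamma_\theta1,\qquad r=\Gamma_\nu1,\qquad \chi=\Gamma_\theta w-wq,\qquad
\sigma_k=\sum_l\gamma_{kl}h_k/h_l,\\
y=24H=12\rho,\qquad \phi=p+y,\qquad g=\phi-\sigma,\qquad \zeta=p+\sigma .
\end{gather*}
With $W=\operatorname{diag}(w_k)$ and $\rho=\operatorname{diag}(\rho_k)$, equations \eqref{dpsi} and \eqref{dR} give
\begin{equation}\label{xder}
\begin{gathered}
\gamma'=\gamma W\gamma-W\theta-\theta^TW-\rho',\qquad
\theta'=\theta W\gamma-W\nu-\mu W-\rho'\gamma,\\
\eta=\Gamma w-wp,\qquad p'=\chi-\eta p-\rho'.
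\end{gathered}
\end{equation}

All our expressions are built from five kinds of sums:
\begin{gather*}
\{F\}=\sum_k\frac{F_k}{h_k^2},\qquad [F,\bar F]_X=\sum_{k,l}\frac{F_kX_{kl}\bar F_l}{h_kh_l},\\
\sL_X(F)=\sum_{k,l}\frac{\gamma_{kl}X_{kl}}{h_k^2}F,\qquad
\sT(F)=\sum_{k,l,j}\frac{\gamma_{kl}\gamma_{lj}\gamma_{jk}}{h_k^2}F,\qquad
\sD(F)=\sum_{k,l}\frac{\gamma_{kl}^3}{h_kh_l}F .
\end{gather*}
Inside $\sL$, $\sT$ and $\sD$, a plain symbol carries the index $k$, a symbol with a hat carries $l$, and a symbol with a tilde carries $j$. We write $\Delta=\hw-w$. The sum $\sT$ is unchanged by $\hw\leftrightarrow\tw$, and $\sD$ by $w\leftrightarrow\hw$. We call $\{\cdot\}$ and $[\cdot,\cdot]_X$ one-site and two-site terms. From the relations above,
\begin{equation}\label{conv}
\begin{gathered}
\{F\theta_{kk}\}=\tfrac12\sL(F),\qquad \{F(\mu_{kk}+\nu_{kk})\}=\sL_\theta(F),\qquad \{F\rho'\}=\sL(\Delta F),\\
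[F,1]=\{F\sigma\},\qquad [F,1]_\theta+[1,F]_\theta=[F,\sigma].
\end{gathered}
\end{equation}
Equations \eqref{dR} and \eqref{xder} yield the differentiation rules
\begin{align}
\p_x\sL(F)&=\sL(F'-2\eta F)+2\sL_\theta(\Delta F)+2\sT\big((\tw-\hw)F\big),\label{r1}\\
[F,1]_{\gamma'}&=[F,w\sigma]-[wF,1]_\theta-[w,F]_\theta-\sL(\Delta F),\label{r2}\\
[w,1]_{\theta'}&=[w,w\sigma]_\theta-[w^2,1]_\nu-[w,w]_\mu-\sL(w\Delta\sigma),\label{r3}\\
\{F\sigma'\}&=\{F\eta\sigma\}-[F,\eta]+[F,1]_{\gamma'}.\label{r4}
\end{align}

Finally, we recall from \cite{D,DZ1} that
\begin{equation}\label{g01}
M=\sum_kw_k\psi_k^{\otimes2},\qquad C=\sum_k\ve_k\psi_k^{\otimes3},\qquad
f:=24\F_1=\sum_k\log w_k+24G,\qquad 24\frac{\p G}{\p u_k}=g_k .
\end{equation}

\subsection{The genus two free energy}\label{s2}

Let $S(z)=1+O(z^{-1})$ be the calibration, so that $z\,dS=dv\cdot S$. Put ${\bf q}(z)=[S(z)({\bf t}(z)-z{\bf1})]_+$, with $S$ evaluated at $v({\bf t})$. The point $v({\bf t})$ is characterized by ${\bf q}(0)=0$. Define $A_k(z)$ by
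\[
z^{-1}\la\Phi_k(z),{\bf q}(-z)\ra=e^{\rho_kz}A_k(z),
\]
and let $D_l=\psi_l^\al\p_\al$. Thus $\p_x=\sum h_lD_l$.

\begin{lem}\label{transl}
We have $(zD_l+D_lu_k+z^2D_l\rho_k)A_k=R_{kl}$.
\end{lem}
\begin{prf}
Since ${\bf q}(0)=0$, we have $D_l{\bf q}=\psi_l+z^{-1}D_lv\cdot{\bf q}$. Differentiate $\la\Phi_k(z),{\bf q}(-z)\ra$. The two terms containing $D_lv$ cancel, because multiplication is self-adjoint. What is left is $(zD_l+D_lu_k)(e^{\rho_kz}A_k)=\la\Phi_k,\psi_l\ra$.
\end{prf}

The constant term of this equation gives $D_lu_k=\delta_{kl}/A_k(0)$, so $A_k(0)=\ve_k^{-1}$. Write
\[
A=\ve^{-1}(1+az+bz^2+cz^3+\cdots),\qquad e=w(a+y),\qquad \kappa=w\ell(2a+y)-w^2(b-q).
\]
The next two terms of the equation give
\begin{equation}\label{De}
D_l\ve_k=\ve_k^2(\delta_{kl}a_k-\gamma_{kl}),\qquad
D_l(\ve_ka_k)=\ve_k^2\big(\theta_{kl}-2a_k\gamma_{kl}+\delta_{kl}(2a_k^2-b_k)\big)-\ve_kD_l\rho_k .
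\end{equation}
Multiplying the equation by $h_l$ and summing over $l$, we get
\begin{equation}\label{abc}
\ell=w(a-p),\qquad a'=\ell a-\rho'-w(b-q),\qquad b'=\ell b-\rho'a-w(c-r).
\end{equation}
Together with \eqref{xder} this implies
\begin{equation}\label{ell}
e=\ell+w\phi,\qquad e'-\eta e=\kappa+11w\rho',\qquad \ell'=\kappa+\ell(\eta-w\phi)+w(\eta p-\chi).
\end{equation}

We now state Givental's formula (\cite{G1}; \cite[5.3, 6.8, 7.3]{G2}). Define $\bar a,\bar b,\bar c$ and $V^{kl}_{ij}$ by
\[
e^{\rho z}A=\ve^{-1}(1+\bar az+\bar bz^2+\bar cz^3+\cdots),\qquad
\sum_{i,j}V^{kl}_{ij}z_1^iz_2^j=\frac{\la\Phi_k(z_1),\Phi_l(z_2)\ra-\delta_{kl}}{z_1+z_2}.
\]
The genus two potential is a sum over the seven stable graphs of genus two without legs, each divided by the order of its automorphism group. Every vertex is given a colour $k$ and every half-edge a number $i\ge0$, and these are summed over. An edge contributes $(-1)^{i+j}V_{ij}^{kl}$. A vertex of genus ${\rm g}$ and valence $d$ contributes
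\[
\ve_k^{2{\rm g}-2+d}\big\la\tau_{i_1}\cdots\tau_{i_d}\exp(\bar a_k\tau_2-\bar b_k\tau_3+\bar c_k\tau_4-\cdots)\big\ra_{\rm g},
\]
where the brackets are the intersection numbers of $\psi$-classes.

Givental's potential depends on finitely many jets in each positive genus and satisfies the Virasoro constraints \cite[7.4, 7.7, 8.1]{G2}. By \cite[Section 3.10]{DZ}, these properties lead to the loop equation, whose solution is unique up to an additive constant in each genus; see the appendix of \cite{Y} for a summary. So the graph sum equals $\F_2$ up to a constant. This constant is zero, since the graph sum and (3.10.114) are both homogeneous of degree two in the $x$-derivatives.

\begin{lem}\label{F2}
Put $\Lambda(a,b,c)=5c-29ab+28a^3+y(25a^2-12b)+7y^2a+\frac13y^3$. Then
\begin{align*}
5760\F_2={}&\{w^2\Lambda(a,b,c)+120w^2\nu_{kk}\}+5[e,e]-10[w,e]_\theta+5[w,w]_\mu\\
&-120\sL\big(w^2(2a+y)\big)+120\sL_\theta(w^2)+480\sD(w\hw).
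\end{align*}
\end{lem}
\begin{prf}
Denote $V_{00},V_{10},V_{20},V_{11}$ by $\bar\gamma,\bar\theta,\bar\nu,\bar\mu$. We use $\la\tau_4\ra_2=\frac1{1152}$, $\la\tau_2\tau_3\ra_2=\frac{29}{5760}$, $\la\tau_2^3\ra_2=\frac7{240}$, $\la\tau_1\ra_1=\frac1{24}$ and $\la\tau_0^3\ra_0=1$, together with the string and dilaton equations. The three graphs with one vertex and the four graphs with two vertices then give
\begin{align*}
5760\F_2={}&\sum_k\ve_k^2\Big(5\bar c-29\bar a\bar b+28\bar a^3
+120\big(\rho(2\bar a^2-\bar b)-4\bar\theta_{kk}\bar a+2\bar\nu_{kk}+\bar\mu_{kk}\big)
+720(\rho^2\bar a-4\rho\bar\theta_{kk})\Big)_k\\
&+\sum_{k,l}\ve_k\ve_l\Big(5\bar\gamma_{kl}(\bar a_k+y_k)(\bar a_l+y_l)-10\bar\theta_{kl}(\bar a_l+y_l)+5\bar\mu_{kl}+480\bar\gamma_{kl}^3\Big).
\end{align*}
Now substitute
\begin{gather*}
\bar a=a+\rho,\qquad \bar b=b+\rho a+\tfrac12\rho^2,\qquad \bar c=c+\rho b+\tfrac12\rho^2a+\tfrac16\rho^3,\qquad \bar\gamma=\gamma+\rho,\\
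\bar\theta=\theta+\rho\gamma+\tfrac12\rho^2,\qquad
\bar\nu=\nu+\rho\theta+\tfrac12\rho^2\gamma+\tfrac16\rho^3,\qquad
\bar\mu=\mu+\theta\rho+\rho\theta^T+\rho\gamma\rho+\tfrac13\rho^3 .
\end{gather*}
The second sum becomes the same sum without bars, plus $\sum_k\ve_k^2\big(5\rho a^2+125\rho^2a+\frac{3785}3\rho^3\big)_k$. After this is added to the first sum, the terms containing $\rho$ are
\[
-144\rho b+300\rho a^2+1008\rho^2a+576\rho^3-2880\rho\theta_{kk}.
\]
It remains to put $\rho=y/12$ and to use \eqref{conv}.
\end{prf}

\subsection{Reduction of the sixteen graphs}\label{s3}

Apply $D_l$ and $\p_x$ to $C$, using \eqref{dpsi} and \eqref{De}. For $k\ne l$ we obtain
\begin{equation}\label{CK}
\begin{gathered}
K_{kkkk}=\ve_k^2a_k,\qquad K_{kkkl}=-\ve_k^2\gamma_{kl},\qquad K_{kkll}=\ve_k\ve_l\gamma_{kl},\\
C'_{kkk}=\ve_k\ell_k,\qquad C'_{kkl}=\ve_k\gamma_{kl}(w_l-w_k).
\end{gathered}
\end{equation}
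The components with three different indices vanish. Introduce
\begin{gather*}
\Pi_{\al\beta}=C'_{\al\gamma\delta}C'_{\beta\lambda\mu}B_0^{\gamma\lambda}B_0^{\delta\mu},\qquad
Z_{\al\beta}=K_{\al\beta\gamma\delta}B_0^{\gamma\delta}-C'_{\al\gamma\delta}C_{\beta\lambda\mu}B_0^{\gamma\lambda}B_0^{\delta\mu},\\
\cH=\Hess f,\qquad \cG=24\Hess G,\qquad \Omega=24\,\p_\al f'\,B_0^{\al\beta}\,\p_\beta G .
\end{gather*}

\begin{lem}\label{Y}
We have $Z=MY$, where $Y_{kl}=\delta_{kl}\zeta_kh_k^{-2}-\gamma_{kl}(h_k^{-2}+h_l^{-2})$.
\end{lem}
\begin{prf}
By \eqref{CK}, for $k\neq l$,
\[
Z_{kl}=-\gamma_{kl}\Big(\frac{w_k}{h_k^2}+\frac{w_l}{h_l^2}\Big)-\gamma_{kl}\frac{w_k-w_l}{h_l^2},\qquad
Z_{kk}=\frac{w_k(a_k+\sigma_k)-\ell_k}{h_k^2}.
\]
Now use $\ell=w(a-p)$.
\end{prf}

\begin{prop}\label{red}
Put $\cE=3\Pi-5\cH-2M'Y$ and $\cB=3\Pi-5\cH+4\cG+4M'Y+5MY'$. Then
\[
-\Q=\p_x\tr(B_0\cE)+\tr(B_1\cB)-7\Omega .
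\]
\end{prop}
\begin{prf}
Since $B_0'=-B_1$, the definitions give
\begin{gather*}
\tr(B_0\Pi')=2Q_2-2Q_4,\qquad \tr(B_2Z)=Q_5-Q_8,\qquad \tr(B_3Z)=Q_9-Q_{11},\\
\tr(B_1Z')=Q_3-Q_7-Q_{10}-Q_4+2Q_{12}.
\end{gather*}
Up to a constant, $f=\log\det M+24G$. Moreover $\p_\al\log\det M=C'_{\al\gamma\delta}B_0^{\gamma\delta}$, and the derivative of this is $K'_{\al\beta\gamma\delta}B_0^{\gamma\delta}-\Pi_{\al\beta}$. Hence
\[
24Q_{13}=Q_3-Q_4+\tr(B_1\cG),\qquad 24Q_{14}=\tr(B_0\cH'),\qquad 576Q_{16}-24Q_{15}=\Omega .
\]
Combining these seven identities, we find
\[
\Q=\tr\big(B_0(5\cH-3\Pi)'\big)-4\tr(B_1\cG)+\tr(2B_2Z-3B_1Z'-3B_3Z)+7\Omega .
\]
By Lemma \ref{Y} the third term equals $2\tr\big(B_0(M'Y)'\big)-\tr\big(B_1(6M'Y+5MY')\big)$. Finally apply $\tr(B_0X')=\p_x\tr(B_0X)+\tr(B_1X)$.
\end{prf}

\subsection{Evaluation of the traces}\label{s4}

Let $\psi_k^{(1)}=\sum_l\gamma_{kl}\psi_l$ and $\psi_k^{(2)}=\sum_l\theta_{kl}\psi_l$. By \eqref{dpsi}--\eqref{drho},
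\begin{gather*}
D_l\psi_k=\ve_l(\gamma_{kl}\psi_l-\delta_{kl}\psi_k^{(1)}),\qquad
D_l\psi_k^{(1)}=\ve_l(\theta_{kl}\psi_l-\delta_{kl}\psi_k^{(2)})-(D_l\rho_k)\psi_k,\\
D_l\rho_k=\ve_l(\gamma_{kl}^2-2\delta_{kl}\theta_{kk}).
\end{gather*}
Formula \eqref{g01} says that $df=\sum(d\log\ve_k+y_kdu_k)$. So by \eqref{De},
\[
\grad f=\sum_k\big(e_k\psi_k-w_k\psi_k^{(1)}\big)/h_k .
\]
Apply $\p_x$ to this vector, use \eqref{ell}, and pair the result with $24B_0\grad G=\sum g_k\psi_k/h_k$. This gives
\begin{equation}\label{Om}
\Omega=\{g\kappa\}+[e,wg]-[w(e+\ell),g]-[w,wg]_\theta+[w^2,g]_\theta+12\sL(w\Delta g).
\end{equation}
Applying $D_l$ instead, we obtain
\begin{align}
\cH_{kl}={}&\ve_k^2\big(\theta_{kl}-(2a_k+y_k)\gamma_{kl}\big)+\ve_l^2\big(\theta_{lk}-(2a_l+y_l)\gamma_{kl}\big)
+\sum_j\ve_j^2\gamma_{jk}\gamma_{jl}+12\ve_k\ve_l\gamma_{kl}^2\nn\\
&+\delta_{kl}\Big(\ve_k^2(2a_k^2+y_ka_k-b_k-24\theta_{kk})+\ve_k\sum_j\frac{e_j\gamma_{jk}-w_j\theta_{jk}}{h_j}\Big).\label{H}
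\end{align}
On the small phase space we have $w=1$, $a=p$, $b=q$ and $f=24G$. Hence the flat Hessian $\cH^0$ of $24G$ on $\mathcal M$ is \eqref{H} with these values. Since $\p_\al v_\beta=M_{\al\beta}$, the chain rule gives
\begin{equation}\label{G}
\cG_{kl}=w_kw_l\cH^0_{kl}+\sum_jC'_{klj}\,g_j/h_j .
\end{equation}
The tensors $M'$ and $Y'$ are found from \eqref{dpsi} and \eqref{dR}:
\begin{align}
(M')_{kl}&=\delta_{kl}w_k\xi_k-\gamma_{kl}(w_l-w_k)^2,\label{M1}\\
(Y')_{kk}&=(\zeta_kh_k^{-2})'+2\sum_l\gamma_{kl}^2(w_l-w_k)(h_k^{-2}+h_l^{-2}),\nn\\
(Y')_{kl}&=\frac{(\gamma_{kl}\zeta_k-\theta_{kl})(w_l-w_k)+2\gamma_{kl}\eta_k}{h_k^2}
-\sum_j\frac{\gamma_{jk}\gamma_{jl}(w_k-w_j)}{h_j^2}+(k\leftrightarrow l),\qquad k\ne l .\nn
\end{align}

Put $\tr_FX=\sum_kF_kX_{kk}/w_k$, so that $\tr(B_0X)=\tr_1X$. Put also
\[
O=\frac{(\hw-w)^2}{w\hw},\qquad \tilde O=\frac{(\hw-\tw)^2}{\hw\tw}.
\]

\begin{lem}\label{traces}
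For any family $F$,
\begin{align*}
\tr_F\Pi&=\{F\ell^2/w\}+\sL\big((2F+\hat F)\Delta^2/\hw\big),\\
\tr_F\cH&=\{Fw(2a^2+ya-b)\}+[e,F]-[w,F]_\theta+\sL(w^2\hat F/\hw-11wF),\\
\tr_F\cG&=\{Fw(2p^2+yp-q)+Fg\ell\}+[F,wg]+[wF,1]_\theta+\sL(\hw\hat F-11wF),\\
\tr_F(M'Y)&=\{F\xi\zeta\}+\sL\big(\Delta^2(F/w+\hat F/\hw)\big),\\
\tr_F(MY')&=\{F(\zeta'-2\eta\zeta)\}+2\sL\big(\Delta(F-\hat F)\big).
\end{align*}
For each of these five tensors $X$,
\begin{equation}\label{off}
\tr(B_1X)=\tr_\xi X-\sL(O\beta_1)-\sL_\theta(O\beta_2)-\sT(O\beta_3+\tilde O\beta_4)-\sD(O\beta_5),
\end{equation}
where the $\beta_i$ are given by the table
\[
\begin{array}{c|ccccc}
X&\beta_1&\beta_2&\beta_3&\beta_4&\beta_5\\\hline
\Pi&2\ell\Delta&0&0&\Delta(\tw-w)&-2\Delta^2\\
\cH&-2w^2(2a+y)&2w^2&0&w^2&12w\hw\\
\cG&2w\Delta g-2w\hw(2p+y)&2w\hw&0&\hw\tw&12w\hw\\
M'Y&-w\xi-\hw\hat\xi-\zeta\Delta^2&0&(\tw-\hw)^2&\Delta^2&0\\
MY'&(w+\hw)(\zeta\Delta+2\eta)&-(w+\hw)\Delta&0&-(\hw+\tw)\Delta&0
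\end{array}
\]
\end{lem}
\begin{prf}
The entries of $\Pi_{kl}=\sum_{i,j}C'_{ijk}C'_{ijl}/(w_iw_j)$ are given by \eqref{CK}, and those of the other four tensors are displayed above. The first five formulae are the diagonal entries; for $\cG$ we have used the last identity of \eqref{conv}.

By \eqref{M1}, $\tr(B_1X)=\tr_\xi X-\sum_{k,l}\gamma_{kl}\,O\,X_{kl}$. The weight $\gamma_{kl}O$ is symmetric, so any term of $X_{kl}$ may be transposed. Once this is done, $\beta_1,\beta_2,\beta_3,\beta_5$ are the coefficients in $X_{kl}$, $k\ne l$, of
\[
\gamma_{kl}/h_k^2,\qquad \theta_{kl}/h_k^2,\qquad \gamma_{kj}\gamma_{jl}/h_k^2,\qquad \gamma_{kl}^2/(h_kh_l),
\]
and $\beta_4$ is the coefficient of $\gamma_{kl}\gamma_{kj}/h_k^2$ in $X_{lj}$.
\end{prf}

Adding the rows with weights $3,-5,4,4,5$, we obtain \eqref{off} for $X=\cB$ with
\begin{equation}\label{beta}
\begin{gathered}
\beta_1=(10w+6\hw)\xi-4\hw\hat\xi+4\Delta\eta+2w^2y+(\hw^2+3w^2)p+(\hw^2-w^2)\sigma,\\
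\beta_2=-5w^2+8w\hw-5\hw^2,\qquad \beta_3=4(\tw-\hw)^2,\\
\beta_4=2\Delta(\tw-w)-\hw^2,\qquad \beta_5=-6(w^2+\hw^2).
\end{gathered}
\end{equation}
From $\beta_4$ we have dropped a multiple of $w(\hw-\tw)$, which does not contribute. The $\sL$-term of $\tr_1\cE$ is $\sL(P)$, where
\[
P=39w+11\hw+2w^2/\hw-2\hw^2/w .
\]

\subsection{The remainder}\label{s5}

\begin{prop}\label{rem}
We have
\begin{align*}
5760\F_2-\Q={}&\{\ell\cA_1+\cA_0\}+\cC+\sL(\lambda)
+\sL_\theta\Big(28w^2+82w\hw+8\hw^2+\frac{w^3}{\hw}+\frac{\hw^3}{w}\Big)\\
&+\sT\Big(11\hw\tw-12\hw^2+\frac{\hw^3}{\tw}\Big)+\sD\Big(492w\hw-24w^2+\frac{12\hw^3}{w}\Big),
\end{align*}
where, with $N=w^2\phi-2w\eta$,
\begin{align*}
\cA_1={}&18w(2p^2+py-q)-3\chi+(7p+4y-\sigma)\eta+2w\sigma\phi,\\
\cA_0={}&w^2\big(\Lambda(p,q,r)+120\nu_{kk}\big)+2\zeta(w\chi-\eta')
+w\eta(6p^2+4py-4q-2p\sigma)+3\eta\chi+(\sigma-5p)\eta^2,\\
\cC={}&[\xi,2w\phi+w\sigma-3\eta]+14[w\xi,g]+11[w\xi,1]_\theta-3[w,\xi]_\theta\\
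&+2[\eta-w\phi,wg]+2[w,wg]_\theta+7[N,g]+5[N,1]_\theta-7[w^2,g]_\theta-5[w^2,1]_\nu,\\
\lambda={}&4\hw\hat\xi-(148w+36\hw)\xi+(110w+30\hw)\eta-y(42w^2+76w\hw+2w^3/\hw)\\
&-p(110w^2+128w\hw-2\hw^2+3w^3/\hw+\hw^3/w)-\sigma(26w^2-24w\hw-2\hw^2-w^3/\hw+\hw^3/w).
\end{align*}
\end{prop}
\begin{prf}
By Proposition \ref{red} we must add Lemma \ref{F2}, $\p_x\tr_1\cE$, $\tr(B_1\cB)$ and $-7\Omega$. Apart from \eqref{r1}, we need three derivatives. They follow from \eqref{xder}, \eqref{r2}--\eqref{r4}, \eqref{abc} and \eqref{ell}. With $J=2a^2+ya-b$ they read
\begin{align*}
\p_x\{wJ\}+\{\xi wJ\}={}&\{w\ell(8a^2+3ya-3b)-w^2(4a+y)(b-q)+w^2(c-r)\}+\sL\big(w\Delta(9a-y)\big),\\
\{\xi\zeta'\}={}&\{\xi(\chi-\eta p+\eta\sigma)\}+[\xi,w\sigma-\eta]-[w\xi,1]_\theta-[w,\xi]_\theta-2\sL(\Delta\xi),
\end{align*}
\begin{multline*}
\p_x\big([e,1]-[w,1]_\theta\big)+[e,\xi]-[w,\xi]_\theta=\{\sigma\kappa\}+[e,\ell+w\sigma]-[w,e+\ell+w\sigma]_\theta\\
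-[w(e+\ell),1]_\theta+[w^2,1]_\nu+[w,w]_\mu+\sL\big(\Delta(12w\sigma-e)\big).
\end{multline*}
We now collect the terms of each kind. The label $Y$ stands for $M'Y$ and $MY'$ together.

\smallskip\noindent\emph{One-site terms.} The contributions are
\[
\begin{array}{c|l}
\F_2&w^2\Lambda(a,b,c)+120w^2\nu_{kk}\\
\Pi&6\ell(\ell'-\eta\ell)/w\\
\cH&-5w\ell(8a^2+3ya-3b)+5w^2(4a+y)(b-q)-5w^2(c-r)-5\sigma\kappa\\
\cG&4w\xi(2p^2+yp-q)+4\xi\ell g\\
Y&-2\zeta(\ell'+\eta')+4\zeta\xi^2+3\xi(\chi-3\eta p-\eta\sigma)\\
\Omega&-7g\kappa
\end{array}
\]
The variable $c$ cancels. By \eqref{ell}, the coefficient of $w^2b$ is
\[
-29a-12y-6(a-p)+15(a-p)+5(4a+y)+5\sigma+2\zeta+7g=0,
\]
so we may put $b=q$. The coefficient of $\sigma$ is
\[
2(\kappa-\ell')-2\eta'+\xi\eta=\ell(2w\phi-\eta)+2(w\chi-\eta')-2w\eta p+\eta^2 .
\]
In the other terms put $a=p+\ell/w$ and $\xi=\ell+\eta$. The monomials containing $\ell$ have the coefficients
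\[
\begin{array}{c|rrrrrrrrrr}
&\ell^3/w&\ell^2p&\ell^2y&w\ell p^2&w\ell py&w\ell y^2&w\ell q&\ell\chi&\ell\eta p&\ell\eta y\\\hline
\F_2&28&84&25&84&50&7&-29&&&\\
\Pi&12&6&&&&&&-6&6&\\
\cH&-40&-80&-15&-40&-15&&15&&&\\
\cG&&4&4&8&4&&-4&&4&4\\
Y&&&&-2&&&&3&-3&\\
\Omega&&-14&-14&-14&-21&-7&&&&\\\hline
&0&0&0&36&18&0&-18&-3&7&4
\end{array}
\]
This gives $\ell\cA_1$. Setting $\ell=0$ in the six contributions gives $\cA_0$.

\smallskip\noindent\emph{Two-site terms.} The contributions are
\[
\begin{array}{c|l}
\F_2&5[e,e]-10[w,e]_\theta+5[w,w]_\mu\\
\cH&-5[e,\ell+w\sigma]+5[w,e+\ell+w\sigma]_\theta+5[w(e+\ell),1]_\theta-5[w^2,1]_\nu-5[w,w]_\mu\\
\cG&4[\xi,wg]+4[w\xi,1]_\theta\\
Y&3[\xi,w\sigma-\eta]-3[w\xi,1]_\theta-3[w,\xi]_\theta\\
\Omega&-7[e,wg]+7[w(e+\ell),g]+7[w,wg]_\theta-7[w^2,g]_\theta
\end{array}
\]
Since $\ell+w\sigma=e-wg$, the first two rows add up to
\[
5[e,wg]-5[w,wg]_\theta+5[w(e+\ell),1]_\theta-5[w^2,1]_\nu .
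\]
Substituting $e=\xi-\eta+w\phi$ and $w(e+\ell)=2w\xi+N$ in the total, we obtain $\cC$.

\smallskip\noindent\emph{The terms $\sL$.} There are five contributions:
\[
\begin{array}{l|l}
\F_2&-120w^2(2a+y)\\
\p_x\sL(P)&\xi(39w+4w^2/\hw+2\hw^2/w)+\hat\xi(11\hw-2w^2/\hw-4\hw^2/w)-2\eta P\\
\tr_\xi\cB&\xi(8\hw-7w+6w^2/\hw+4\hw^2/w)+\hat\xi(\hw-4w+2w^2/\hw)\\
\text{the three derivatives and }\Omega&\Delta(-40wa+10wy-60w\sigma-6\xi-84wg)\\
\eqref{off}&-O\beta_1
\end{array}
\]
Put $wa=\xi-\eta+wp$ and $g=p+y-\sigma$, and take $\beta_1$ from \eqref{beta}. The coefficients of $\hat\xi,\xi,\eta,y,p,\sigma$ in the sum are those of $\lambda$.

\smallskip\noindent\emph{The terms $\sL_\theta$, $\sD$ and $\sT$.} By Lemma \ref{F2}, \eqref{r1} and \eqref{off}, their arguments are
\[
120w^2+2\Delta P-O\beta_2,\qquad 480w\hw-O\beta_5,\qquad 2(\tw-\hw)P-O\beta_3-\tilde O\beta_4 .
\]
The first two expand to the stated values, the second with the help of the symmetry of $\sD$. For the third, put $\Sigma=\hw+\tw$. Modulo terms antisymmetric in $\hw,\tw$, its three summands are $(\hw-\tw)^2$ times
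\[
-11+\frac{2\Sigma}{w}+\frac{2w^2}{\hw\tw},\qquad
8-\frac{2\Sigma}{w}-\frac{2w\Sigma}{\hw\tw},\qquad
-2+\frac{2w\Sigma}{\hw\tw}-\frac{2w^2}{\hw\tw}+\frac{\hw}{\tw}.
\]
The total is $(\hw-\tw)^2(\hw/\tw-5)$, which is the stated value up to an antisymmetric term.
\end{prf}

\subsection{Proof of Theorem \ref{main}}\label{s6}

Proposition \ref{rem} already shows that the remainder depends only on $u,u_x,u_{xx}$ and is affine in $u_{xx}$. We must still identify it with the expression $\cS_1+\dots+\cS_4+\cU$ of Appendix \ref{app}. That expression uses $m=\Gamma w=\eta+wp$ and the matrix $s_{kl}=\p\gamma_{kl}/\p u_k$. By \eqref{drho}, $s_{kl}=\delta_{kl}\theta_{kk}-\theta_{kl}$. Hence
\begin{equation}\label{dict}
\begin{gathered}
{}[F,\bar F]_s=-[F,\bar F]_\theta+\tfrac12\sL(F\bar F),\qquad \sL_s=-\sL_\theta,\qquad \sL_{s^T}=\sL_\theta-\sT,\\
\Gamma_s1=\theta_{kk}-q,\qquad \Gamma_sw=w(\theta_{kk}-q)-\chi,\qquad \Gamma p+\Gamma_{s^T}1=\theta_{kk}+q .
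\end{gathered}
\end{equation}
Differentiating $h\,\Gamma w=h'+whp$ by means of \eqref{xder}, we also get
\begin{equation}\label{hxx}
\Gamma(w\xi+2wm-pw^2)+\Gamma_{s^T}w^2=\eta'+\eta^2+wp\xi+2w\chi+w^2(q+\theta_{kk}).
\end{equation}

\begin{lem}\label{U}
We have
\[
\cU=\{w^2(5r+120\nu_{kk})\}+5[w^2,\sigma]_\theta-5[w^2,1]_\nu-85\sL_\theta(w^2)-\sL\big(w^2(\tfrac52p+\tfrac{10}3y)\big).
\]
\end{lem}
\begin{prf}
Evaluate \eqref{dR} on the Euler vector field and use homogeneity. For $k\ne l$ the coefficient of $z^2$ says that $U_{kl}=u_{kl}(\nu_{kl}-\theta_{kk}\gamma_{kl})$. Since $u_{lj}=u_{kj}-u_{kl}$, it follows that
\[
\tilde U_{kl}=U_{lk}-u_{kl}(s\gamma)_{lk}=u_{kl}\mu_{kl}.
\]
For $k=l$ the coefficient of $z^3$ says that $3\nu_{kk}=\sum_lu_{kl}\gamma_{kl}\nu_{kl}-\rho_k\theta_{kk}=\sum_l\gamma_{kl}U_{kl}$. Therefore
\[
\sum_{l,j}u_{lj}\gamma_{kl}\gamma_{lj}s_{kj}=3\nu_{kk}-2\rho_k\theta_{kk}-2\sum_l\gamma_{kl}\theta_{kl}.
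\]
Insert these three results into $\cU$, and use \eqref{conv} and $[w^2,1]_\mu=[w^2,\sigma]_\theta-[w^2,1]_\nu$.
\end{prf}

Substitute \eqref{dict}, \eqref{r2} and Lemma \ref{U} into Appendix \ref{app}. The terms containing $\Gamma(w\xi)$, $\Gamma(wm)$, $\Gamma(pw^2)$ and $\Gamma_{s^T}w^2$ combine into $-2\zeta$ times the left side of \eqref{hxx}; replace it by the right side. Convert each $\{F\theta_{kk}\}$ into $\frac12\sL(F)$. We compare the result with Proposition \ref{rem}, kind by kind.

\smallskip\noindent\emph{One-site terms.} The coefficient of $\xi$ is
\[
4\eta y+18wpy+38wp^2+7p\eta+2w\sigma y+\sigma(4wp-\eta)-15wq-3(wq+\chi)-2wp\zeta=\cA_1 .
\]
The other terms are
\begin{align*}
&w^2\big(\tfrac13y^3+7py^2+35p^2y+48p^3+2py\sigma+8p^2\sigma-q(41p+4\sigma+12y)+5r+120\nu_{kk}\big)\\
&+m\big(w(14q-6py-10p^2-2y\sigma-12p\sigma)+6\chi\big)+m^2(4\sigma-4y-10p)\\
&+6w\sigma(wq+\chi)-2\zeta(\eta'+\eta^2+2w\chi+w^2q).
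\end{align*}
With $m=\eta+wp$ this becomes
\[
w^2\big(\Lambda(p,q,r)+120\nu_{kk}\big)+2\zeta(w\chi-\eta')
+w\eta(14q-30p^2-14py-4p\sigma-2y\sigma)+6\eta\chi+(2\sigma-12p-4y)\eta^2 ,
\]
which is $\cA_0-\eta\cA_1$. The total is thus $\ell\cA_1+\cA_0$.

\smallskip\noindent\emph{Two-site terms.} The contributions are
\[
\begin{array}{c|l}
\cS_1&[\xi,2wy+5wp-3m+w\sigma]+14[w\xi,\phi]-14[1,w\xi]_\theta-3[w\xi,1]_\theta-3[w,\xi]_\theta\\
\cS_3&2[m-wy-2wp,wg]+2[w,wg]_\theta-14[wm,\phi]+14[1,wm]_\theta+4[wm,1]_\theta\\
\cS_4+\cU&7[w^2(y+3p),\phi]-7[1,w^2(y+3p)]_\theta-2[w^2(y+3p),1]_\theta-7[w^2,g]_\theta-5[w^2,1]_\nu
\end{array}
\]
We have $w^2(y+3p)-2wm=N$. By \eqref{conv}, $[F,\phi]-[1,F]_\theta=[F,g]+[F,1]_\theta$. Applying this with $F=w\xi$ and $F=N$ gives $\cC$.

\smallskip\noindent\emph{The terms $\sL$.} Rule \eqref{r2} contributes $-\Delta\xi$. The diagonal entries $\theta_{kk}$ contribute half of
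\begin{align*}
&(-15+3+2+2+14)\,w\xi-(8+4+14+6)\,wm+(-2+7+2+7+12)\,w^2y\\
&+(-2+6+21+7+41-2)\,w^2p+(2-6-2+4-2)\,w^2\sigma .
\end{align*}
Add the terms $\sL$ that appear explicitly in Appendix \ref{app} and in Lemma \ref{U}. The sum is
\begin{align*}
&4\hw\hat\xi-(148w+36\hw)\xi+(110w+30\hw)m-y(42w^2+76w\hw+2w^3/\hw)\\
&-p(220w^2+158w\hw-2\hw^2+3w^3/\hw+\hw^3/w)-\sigma(26w^2-24w\hw-2\hw^2-w^3/\hw+\hw^3/w),
\end{align*}
and this is $\lambda$, because $m=\eta+wp$.

\smallskip\noindent\emph{The terms $\sL_\theta$, $\sT$ and $\sD$.} Their arguments are
\[
\frac{\hw^3}w+\frac{w^3}{\hw}+82w\hw+(113-85)w^2+(12-4)\hw^2,\qquad
\frac{\hw^3}{\tw}+11\hw\tw-12\hw^2,\qquad \frac{12\hw^3}{w}+492w\hw-24w^2,
\]
as in Proposition \ref{rem}. Hence $5760\F_2-\Q=5760\,G^{(2)}$. \hfill$\Box$

\section{Examples}\label{ex}

\subsection{The one-dimensional case}
Here $h=1$ and $R=1$, so every term in Proposition \ref{rem} vanishes. Equations \eqref{abc} give
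\[
a=\frac{u''}{w^2},\qquad b=-\frac{u'''}{w^3}+\frac{3u''^2}{w^4},\qquad
c=\frac{u''''}{w^4}-\frac{10u''u'''}{w^5}+\frac{15u''^3}{w^6}.
\]
Lemma \ref{F2} returns the familiar KdV expression
\[
\F_2=\frac{u''''}{1152\,w^2}-\frac{7u''u'''}{1920\,w^3}+\frac{u''^3}{360\,w^4}.
\]

\subsection{Frobenius manifolds with constant $G$-function}
Compare Proposition \ref{rem} with \eqref{H}. The coefficient of $w_l^3/w_k$ in $5760\,G^{(2)}$ is
\[
\gamma_{kl}\Big(\cH^0_{kl}+\gamma_{kl}\big(g_kh_k^{-2}-g_lh_l^{-2}\big)\Big).
\]
It involves $G$ only through its first and second derivatives and vanishes when $G$ is constant. This recovers the first step in the proof of the vanishing theorem of Liu and Wang \cite{LW1}.

\section{Conclusion}

Proposition \ref{red} explains the shape of the coefficients in $\Q$: the genus zero graphs assemble into the tensors $\Pi$ and $Z$, and $Z$ is the product of $M$ with a tensor on $\mathcal M$. Lemma \ref{transl} does not refer to the genus, so it puts Givental's formula into jet variables in every genus. We do not know which combination of graphs should take the place of $\Q$ in genus three.

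\appendix
\section{The genus two $G$-function}\label{app}

In \cite[Appendix A]{DLZ} the genus two $G$-function is defined as a sum of four parts,
\[
G^{(2)}=\sum_iG^{(2)}_iu_i''+\sum_{i\ne j}G^{(2)}_{ij}\frac{u_j'^3}{u_i'}+\frac12\sum_{i,j}P^{(2)}_{ij}u_i'u_j'+\sum_iQ^{(2)}_iu_i'^2 .
\]
Multiplied by $5760$, these parts are $\cS_1$, $\cS_2$, $\cS_3$ and $\cS_4+\cU$ below. The terms are transcribed one by one in their printed order, except that seven terms of $Q^{(2)}_i$ are gathered in $\cU$. We have only abbreviated $u'=w$, $u''=w\xi$, $h'=\eta h$, $\p h_k/\p u_k=-p_kh_k$, $H=y/24$ and $\p\gamma_{kl}/\p u_k=s_{kl}$, and performed inner summations by means of $\sigma$, $m=\Gamma w$ and $H$.
\begin{align*}
\cS_1={}&\{\xi(4\eta y+18wpy+38wp^2+7p\eta)\}+2\{w\xi\sigma y\}+14[w\xi,y]+2[\xi,wy]+\{\xi\sigma(4wp-\eta)\}\\
&+5[\xi,wp]+14[w\xi,p]-15\{w\xi\,\Gamma p\}-15\{w\xi\,\Gamma_{s^T}1\}+3\{\xi\,\Gamma_sw\}+2[w\xi,1]_s+[\xi,1]_{\gamma'}\\
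&+2[w,\xi]_s+14[1,w\xi]_s-2\{p\,\Gamma(w\xi)\}-\sL\big(\xi(35\hw+152w)\big)+4\sL(\hw\hat\xi)\\
&-2\{\sigma\,\Gamma(w\xi)\}-3[\xi,m],\\[4pt]
\cS_2={}&-2\sL(yw^3/\hw)+12\sD(\hw^3/w)-\sL_s(\hw^3/w+w^3/\hw)-\sL\big(p(\hw^3/w+3w^3/\hw)\big)\\
&+\sT(\hw^3/\tw)+\sL\big(\sigma(w^3/\hw-\hw^3/w)\big),\\[4pt]
\cS_3={}&-2[wy,wy]-6[wy,wp]-6\{wpym\}-76\sL(w\hw y)-2[w,wy]_s+492\sD(w\hw)-82\sL_s(w\hw)\\
&-2[w,wp]_s-158\sL(w\hw p)-4[wp,wp]-10\{wp^2m\}+2[w\sigma,wy]-4\{ym^2\}-2\{wym\sigma\}\\
&+2[m,wy]-14[wm,y]+4[w\sigma,wp]-12\{wpm\sigma\}+2[m,wp]-4\{p\,\Gamma(wm)\}-10\{pm^2\}\\
&+2[w,w\sigma]_s-8\{wm\,\Gamma_s1\}-6\{w\sigma\,\Gamma_sw\}-4[wm,1]_s-14[wm,p]-14[1,wm]_s-6\{m\,\Gamma_sw\}\\
&+24\sL(w\hw\sigma)+126\sL(wm)+11\sT(\hw\tw)+30\sL(\hw m)+4\{m^2\sigma\}-2[m,w\sigma]-4\{\sigma\,\Gamma(wm)\},\\[4pt]
\cS_4={}&\{w^2(\tfrac13y^3+7py^2+35p^2y+48p^3)\}+7[w^2y,y]+2\{w^2py\sigma\}+7[w^2y,p]+7[1,w^2y]_s\\
&+21[w^2p,y]+2[w^2y,1]_s+7[w^2,y]_s-\tfrac{155}3\sL(w^2y)+8\{w^2p^2\sigma\}-253\sL(w^2p)+6[w^2p,1]_s\\
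&+2\sL(\hw^2p)+21[w^2p,p]+21[1,w^2p]_s+7[w^2,p]_s+41\{w^2p\,\Gamma_s1\}\\
&-2\{p\,(\Gamma_{s^T}w^2-\Gamma(pw^2))\}-113\sL_s(w^2)+12\sL_{s^T}(\hw^2)+4\sL_s(\hw^2)-24\sD(w^2)\\
&-2\{\sigma\,(\Gamma_{s^T}w^2-\Gamma(pw^2))\}+2\sL(\hw^2\sigma)-24\sL(w^2\sigma)-2[w^2,\sigma]_s\\
&+4\{w^2\sigma\,\Gamma_s1\}+12\{w^2y\,\Gamma_s1\},\\[4pt]
\cU={}&5\sum_{k\ne l}\frac{w_k^2}{u_{kl}}\Big(\frac{h_lU_{kl}}{h_k^3}+\frac{\tilde U_{kl}}{h_kh_l}\Big)
+40\sum_{k,l,j}\frac{w_k^2}{h_k^2}\,u_{lj}\gamma_{kl}\gamma_{lj}s_{kj}.
\end{align*}
Here
\[
U_{kl}=2H_k\gamma_{kl}-2s_{kl}+\sum_ju_{lj}\gamma_{lj}s_{kj},\qquad
\tilde U_{kl}=2H_l\gamma_{kl}-2s_{lk}+\sum_ju_{lj}\gamma_{kj}s_{lj}.
\]

\begin{thebibliography}{99}
\bibitem{D} B.\,Dubrovin, Geometry of 2D topological field theories, Lecture Notes in Math. 1620, Springer, 1996, 120--348.
\bibitem{DLZ} B.\,Dubrovin, S.-Q.\,Liu, Y.\,Zhang, On the genus two free energies for semisimple Frobenius manifolds, Russ. J. Math. Phys. 19 (2012), 273--298; arXiv:1205.5990.
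\bibitem{DZ1} B.\,Dubrovin, Y.\,Zhang, Bi-Hamiltonian hierarchies in 2D TFT at one-loop approximation, Comm. Math. Phys. 198 (1998), 311--361.
\bibitem{DZ} B.\,Dubrovin, Y.\,Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.
\bibitem{FLZZ} Y.\,Fu, S.-Q.\,Liu, Y.\,Zhang, C.\,Zhou, Proof of a conjecture on the genus two free energy associated to the $A_n$ singularity, J. Geom. Phys. 76 (2014), 10--24.
\bibitem{G1} A.\,Givental, Semisimple Frobenius structures at higher genus, Int. Math. Res. Notices (2001), 1265--1286; arXiv:math/0008067.
\bibitem{G2} A.\,Givental, Gromov--Witten invariants and quantization of quadratic Hamiltonians, Mosc. Math. J. 1 (2001), 551--568; arXiv:math/0108100.
\bibitem{L1} X.\,Liu, Idempotents on the big phase space, arXiv:math/0310409.
\bibitem{L2} X.\,Liu, Genus-2 Gromov--Witten invariants for manifolds with semisimple quantum cohomology, arXiv:math/0310410.
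\bibitem{LW1} X.\,Liu, X.\,Wang, Conditions for the vanishing of the genus-2 G-function, arXiv:1310.2101.
\bibitem{LW2} X.\,Liu, X.\,Wang, Genus-2 G-function for $\mathbb P^1$ orbifolds, arXiv:1402.3854.
\bibitem{SW} S.\,Shadrin, Z.\,Wang, Structure of Dubrovin--Zhang free energy functions and universal identities, arXiv:2405.00276.
\bibitem{Y} D.\,Yang, GUE via Frobenius manifolds. II. Loop equations, arXiv:2407.19170.
\end{thebibliography}
\end{document}
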